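\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Def}{\mathcal{D}}
\newcommand{\uG}{\underline{\mathcal{G}}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
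\newcommand{\perf}{\mathrm{perf}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ine}{\mathrm{in}}
\newcommand{\htimes}{\mathbin{\widehat{\times}}}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\dpl}{(\!(}
\newcommand{\dpr}{)\!)}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Slope divisibility of local $G$-shtukas\\ and foliations across Newton strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over $\BF_q\dpl z\dpr$. We prove that a local $G$-shtuka with constant isogeny class over an arbitrary scheme is \'etale locally isogenous to a completely slope divisible one. This removes the finite base change, and all hypotheses on the base, from a theorem of Hartl and Viehmann. Over a normal base a finite \'etale covering suffices, and we find the optimal bound for its degree. For split $G$ and Zink's weaker notion of slope divisibility no covering is needed if parahoric level is allowed, and we determine the groups for which hyperspecial level suffices. As an application we extend the product structure on the closed Newton stratum to the whole universal deformation space, where it is given by a finite flat morphism.
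\end{abstract}

\section{Introduction}

Throughout, $\BF_q$ is a finite field, $F=\BF_q\dpl z\dpr$ and $L=\ol\BF_q\dpl z\dpr$. The letter $k$ stands for an algebraically closed field containing $\ol\BF_q$.

Let $G$ be a connected reductive group over $F$. Its loop group $LG$ has points $LG(R)=G(R\dpl z\dpr)$ and carries a $q$-Frobenius endomorphism $\sigma$. We fix an Iwahori subgroup scheme $I\subset LG$, a parahoric subgroup scheme $K_0\supset I$, and a level $K\subset K_0$, all defined over $\BF_q$. A \emph{local $G$-shtuka} over an $\BF_q$-scheme $S$ consists of a $K$-torsor $\CG$ together with an isomorphism $\phi:\sigma^*\CL\CG\to\CL\CG$, where $\CL\CG$ is the induced $LG$-torsor. Hartl and Viehmann \cite{HV1}, \cite{HV2} introduced these objects when $G$ comes from a split group over $\BF_q$ and $K_0=L^+G$, where $L^+G(R)=G(R\dbl z\dbr)$. We call this the \emph{split case}.

Over $k$, isogeny classes of local $G$-shtukas are $\sigma$-conjugacy classes $[b]$ in $LG(k)$. Such a class has a Newton point $\nu$ and a group $J$ of self-quasi-isogenies, which is the group of $F$-points of a reductive group. It contains a \emph{fundamental alcove} $x$ of the Iwahori--Weyl group. A local $G$-shtuka of level $I$ is \emph{completely slope divisible} if $\phi$ lies \'etale locally in $IxI$. This is modelled on Zink's notion for $p$-divisible groups \cite{Zink}.

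Assume that all geometric fibers of a local $G$-shtuka over $S$ lie in one isogeny class. In the split case, and for $S$ integral and noetherian, \cite[Theorem 4.14]{HV2} makes it isogenous to a completely slope divisible one after a finite surjective base change followed by an \'etale covering. For $p$-divisible groups over a normal base, Oort and Zink \cite[Theorem 2.1]{OZ} need no base change and bound the isogeny uniformly. Our aim is to determine which base change is really necessary for $G$. The first result is that the finite one never is.

\medskip
\noindent{\bf Theorem \ref{ThmEtale}.} {\it A local $G$-shtuka with constant isogeny class over an arbitrary scheme $S$ is isogenous to a completely slope divisible one over an \'etale covering of $S$. If $S$ is reduced and $\phi$ is bounded, the quasi-isogeny has a bound which depends only on $x$ and the bound for $\phi$.}
\medskip

Over perfect schemes it is known that such a family is pro-\'etale locally constant up to isogeny; see Hamacher and Kim \cite[Theorem 2.11]{HK} and Fargues and Scholze \cite[Theorem I.2.1]{FS}. We use only the strictly henselian case, of which we give a short proof based on the arguments of \cite{HV2}. We then return from the perfection to $S$ by the classical device of using Frobenius as an isogeny.

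The \'etale covering cannot be omitted, and over a normal base we can say exactly how large it has to be. Let
\[
d(x)=\max\,[\CP:I_J],
\]
where $I_J$ is an Iwahori subgroup of $J$ and $\CP$ runs through the parahoric subgroups containing it. Let $\BF$ be the finite field of definition fixed in Section~\ref{SecLoop}. In the split case $\BF=\BF_q$.

\medskip
\noindent{\bf Theorem \ref{ThmNormal}.} {\it If $S$ is a normal integral noetherian $\BF$-scheme, the covering can be chosen finite \'etale of degree at most $d(x)$, again with a uniformly bounded quasi-isogeny. For every $G$ and every isogeny class there is a family over a smooth variety for which no covering of smaller degree suffices.}
\medskip

Thus a covering is never needed if and only if $J$ is compact modulo its center. For $G=\GL_n$ and slopes with denominators $n_i$ and multiplicities $m_in_i$ one has
\[
d(x)=\prod_i\prod_{j=1}^{m_i}\frac{q^{n_ij}-1}{q^{n_i}-1}.
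\]
This does not conflict with \cite{OZ}, because the literal translation of Zink's notion \cite[Definition 5.3]{HV2} is weaker than the one above. We also settle the question for that notion.

\medskip
\noindent{\bf Theorem \ref{ThmZink}.} {\it In the split case, a local $G$-shtuka with constant isogeny class over a normal integral noetherian scheme $S$ is isogenous, over $S$ itself, to one of some maximal parahoric level which is completely slope divisible in the sense of Zink. The level $L^+G$ suffices for all such families if and only if the center of $G$ is a torus and $G_{\rm ad}$ is a product of groups $\PGL_n$.}
\medskip

In particular the literal analog of the theorem of Oort and Zink fails for $\mathrm{SL}_2$ and $\mathrm{GSp}_4$.

We apply these methods to the universal deformation space $\Def$ of a local $G$-shtuka $(K_k,b\sigma^*)$ with a given bound. Let $\CN\subset\Def$ be the closed Newton stratum. Let $X^\wedge$ be the completion at $1$ of the associated affine Deligne--Lusztig variety, and $\CI$ the completion at $0$ of an affine space of dimension $\langle2\rho,\nu\rangle$. Following Oort \cite{Oort}, Hartl and Viehmann \cite[Theorem 6.5]{HV2} construct a finite surjective morphism $X^\wedge\htimes\CI\to\CN$. Viehmann and Wu \cite[Theorem 2.9]{VW} extend it to unramified groups. We show that the factor $\CI$ splits off from all of $\Def$.

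\medskip
\noindent{\bf Theorem \ref{ThmProduct}.} {\it There are a closed subscheme $\Sigma\subset\Def$ and a finite flat surjective morphism $\alpha:\Sigma\htimes\CI\to\Def$ such that the isomorphism class of the geometric fibers of the universal local $G$-shtuka is constant along $\CI$. Moreover $(\Sigma\cap\CN)_{\rm red}=X^\wedge$, and $\alpha$ restricts to a finite universal homeomorphism $X^\wedge\htimes\CI\to\CN$.}
\medskip

So one morphism decomposes all Newton strata and all central leaves in $\Def$, together with their closures. The product structures cited above, and those of Hamacher \cite{Ha}, Kim \cite{Kim}, Caraiani and Scholze \cite{CS} and Takaya \cite{Ta} in mixed characteristic, each concern a single Newton stratum. That one obtains purely inseparable maps there is already visible in \cite{Ha} and \cite{CS}. The new point is the flat extension across the strata. In Example~\ref{ExUmbrella} we show that $\CN$ need not be isomorphic to any product with $\CI$.

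Two questions remain open. We do not determine the best bound for the quasi-isogenies, and we do not know whether $\alpha$ can be chosen radicial over all of $\Def$.

\section{Loop groups and fundamental alcoves}\label{SecLoop}

Choose a closed embedding of the parahoric model defining $K_0$ into a general linear group over $\BF_q\dbl z\dbr$. Let $K_n\subset K_0$ be the kernel of reduction modulo $z^n$. Let $Z_n\subset LG$ be the closed affine subscheme of those $h$ for which $z^nh$ and $z^nh^{-1}$ are integral. The $Z_n$ exhaust $LG$, and
\begin{equation}\label{EqConj}
Z_nZ_m\subset Z_{n+m},\qquad hK_{c+2n}h^{-1}\subset K_c\quad\text{for }h\in Z_n.
\end{equation}
A \emph{level} is a closed subgroup scheme $K\subset K_0$ containing some $K_n$ with $K/K_n$ smooth. Examples are $I_0=I$ and the kernels $I_r$ of reduction modulo $z^r$ on the Iwahori model. The systems $(I_r)$ and $(K_n)$ are cofinal in each other. The quotient $LG/K$ is an ind-algebraic space of ind-finite type, over which $LG$ has sections \'etale locally. The schemes $Z_n/I$ are projective \cite{Ri1}.

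Let $T$ be the centralizer of a maximal $L$-split torus which is defined over $F$ and whose apartment contains the alcove of $I$. Let $\wt W$ be the Iwahori--Weyl group of $G_L$, with length function $\ell$; see \cite{HR}. We fix a finite extension $\BF/\BF_q$ whose Frobenius acts trivially on $\wt W$. By Lang's theorem the elements of $\wt W$ have representatives in $LG(\BF)$, and we fix such representatives. In the split case we take $\BF=\BF_q$ and representatives in $z^{X_*(T)}N_T(\BF_q)$. Double cosets carry the reduced scheme structure.

Let $x\in\wt W$ and put $x_n=x\sigma(x)\cdots\sigma^{n-1}(x)$. The rational cocharacter $\nu_x$ is defined by $x_s=z^{s\nu_x}$ in $\wt W$ for $s$ sufficiently divisible. Its dominant conjugate is the Newton point $\nu$. Let $M\subset G_L$ be the centralizer of $\nu_x$, and let $N$ and $\ol N$ be the unipotent subgroups on which $\nu_x$ has positive, respectively negative weights. The map $\theta(g)=x\sigma(g)x^{-1}$ preserves their loop groups, and is bijective on points with values in perfect rings. A subscript $M$, $N$ or $\ol N$ denotes intersection with the corresponding loop group.

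\begin{definition}
The element $x$ is a \emph{fundamental alcove} if $\theta(I_M)=I_M$, $\theta(I_N)\subset I_N$ and $\theta^{-1}(I_{\ol N})\subset I_{\ol N}$ on $\ol\BF_q$-points.
\end{definition}

In the split case these are the $P$-fundamental alcoves of \cite{GHKR}; compare \cite[Remark 4.2]{HV2}. Let $x$ be fundamental. By Bruhat--Tits theory \cite{BT}, the groups $I_N$, $I_M$, $I_{\ol N}$ come from smooth models, and there is a unique factorization $I_r=I_{r,N}I_{r,M}I_{r,\ol N}$. The three conditions give morphisms between these models \cite[1.7]{BT}, so they also hold for $I_r$. The groups $\theta^l(I_N)$ and $\theta^{-l}(I_{\ol N})$ lie in any given $I_r$ for $l\gg0$. Uniqueness of factorization in $NM\ol N$ gives
\begin{equation}\label{EqInt}
I_r\cap\theta^l(I_r)=\theta^l(I_{r,N})\,I_{r,M}\,I_{r,\ol N}\qquad(l\ge0).
\end{equation}
Hence $\ell(x_n)=\dim I_N/\theta^n(I_N)=n\ell(x)$, and so $\ell(x)=\langle2\rho,\nu\rangle$. The orbit $I_r\backslash I_rxI_r$ is smooth of dimension $\dim I_{r,N}/\theta(I_{r,N})=\ell(x)$.

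The next lemma is \cite[Proposition 6.3.1]{GHKR} over more general rings.

\begin{lemma}\label{LemTriv}
Let $x$ be fundamental and let $R$ be a perfect strictly henselian local $\BF$-algebra. Every element of $(I_rxI_r)(R)$ equals $h^{-1}x\sigma(h)$ for some $h\in I_r(R)$.
\end{lemma}

\begin{proof}
Since $R$ is perfect and strictly henselian, the element lies in $I_r(R)xI_r(R)$. After $\sigma$-conjugation it is $ix$ with $i\in I_r(R)$. Further $\sigma$-conjugation by $h$ replaces $i$ by $h^{-1}i\theta(h)$.

Suppose that $i=np$ with $n\in\theta^l(I_{r,N})$ and $p\in I_{r,M}I_{r,\ol N}$. Taking $h=n$ replaces $i$ by $p\theta(n)$. By \eqref{EqInt} this has the same form with $l+1$ in place of $l$. In the limit we get $i=m\ol n\in I_{r,M}I_{r,\ol N}$.

On $I_{r,M}$, which is a projective limit of smooth connected groups, $\theta$ is the Frobenius of an $\BF_q$-structure. Its Lang map is a limit of finite \'etale coverings, so $m=h\theta(h)^{-1}$ for some $h\in I_{r,M}(R)$. This reduces us to $i\in I_{r,\ol N}$. Now $h=\theta^{-1}(i)^{-1}$ replaces $i$ by $\theta^{-1}(i)$, and in the limit $i=1$.
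\end{proof}

The set of $\sigma$-conjugacy classes in $LG(k)$ does not depend on $k$. The locus where a family lies in a given class is locally closed, and on a local scheme the locus containing the closed point is closed. These facts are due to Rapoport and Richartz \cite{RR}; see \cite[\S2.1]{HK} for our setting.

\begin{lemma}\label{LemExist}
Every $\sigma$-conjugacy class contains a fundamental alcove.
\end{lemma}

\begin{proof}
For split and unramified groups see \cite[Corollary 13.2.4]{GHKR} and \cite{Nie}. In general choose a decent representative $b$, so that $(b\sigma)^s=z^{s\nu_b}\sigma^s$ for some $s$. Then $g\mapsto b\sigma(g)b^{-1}$ is the Frobenius of an $F$-form of the centralizer $M'$ of $\nu_b$. It therefore stabilizes a maximal $L$-split torus of $M'$ and an $M'$-alcove in its apartment, which we view in the extended building of $G_L$.

On this apartment, $b\sigma$ followed by translation by $z^{-\nu_b}$ has finite order. So it fixes a point $v$ of the $M'$-alcove. Moving $v$ in the direction of $\nu_b$, we may assume that $v$ lies in an alcove of $G$. As $b\sigma$ translates $v$ by $z^{\nu_b}$, the Iwahori subgroup of $v$ satisfies the three conditions. Conjugate the torus and this alcove into standard position. Then $b$ normalizes $T$ and its class $x\in\wt W$ is fundamental. By Lemma~\ref{LemTriv}, $b$ is $\sigma$-conjugate to our representative of $x$.
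\end{proof}

From now on $x$ is fundamental. The group $J=\{h\in LG(k):h^{-1}x\sigma(h)=x\}$ is independent of $k$. It equals $M(L)^\theta$, the group of $F$-points of a form of $M$, and $I_J=J\cap I$ is an Iwahori subgroup of it. Each $J\cap Z_n$ is compact, so it has finite image in $LG/I_r$.

\begin{lemma}[{Compare \cite[Lemma 4.5]{HV2}}]\label{LemClosed}
If $h\in LG(k)$ and $h^{-1}x\sigma(h)$ lies in the closure of $IxI$, then it lies in $IxI$, and $h\in J\cdot I(k)$.
\end{lemma}

\begin{proof}
Let $h^{-1}x\sigma(h)\in IyI$ with $y\le x$, and let $h\in IwI$. The double coset of $h^{-1}x_n\sigma^n(h)$ has length at most $n\ell(y)$ and at least $n\ell(x)-2\ell(w)$. Hence $y=x$, and Lemma~\ref{LemTriv} applies.
\end{proof}

\section{Local $G$-shtukas}

All torsors are right torsors for the \'etale topology. All schemes are $\BF$-schemes; for \'etale local statements this is no restriction.

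\begin{definition}
A \emph{local $G$-shtuka with $K$-structure} is a pair $\uG=(\CG,\phi)$ as in the introduction. For a local section $e$ of $\CL\CG$ define $\phi_e\in LG$ by $\phi(\sigma^*e)=e\phi_e$, so that $\phi_{eh}=h^{-1}\phi_e\sigma(h)$. We say that $\uG$ is \emph{bounded by $Z_a$} if $\phi_e\in Z_a$ for the local sections $e$ of $\CG$.

A \emph{quasi-isogeny} $\uG'\to\uG$ is an isomorphism $\CL\CG'\to\CL\CG$ compatible with Frobenius; the two levels may differ. It is \emph{bounded by $Z_n$} if it maps $\CG'$ into $\CG\cdot Z_n$.
\end{definition}

Local $G$-shtukas with $K'$-structure equipped with a quasi-isogeny to $\uG$ correspond to sections of $\CL\CG/K'$. A \emph{frame} of $\uG$ is a section $e$ of $\CL\CG$ with $\phi_e=x$. We say that $\uG$ has \emph{constant class $[x]$} if all its geometric fibers have frames. The frames of such a fiber form a $J$-torsor.

Let $S^{(m)}$ be $S$, regarded as an $S$-scheme via $\sigma^m$. We only use multiples $m$ of $[\BF:\BF_q]$. The perfection of $S$ is $S^\perf=\varprojlim S^{(m)}$.

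\begin{lemma}\label{LemFrob}
If a local $G$-shtuka on the scheme $S^{(m)}=S$ is isogenous to the pullback of $\uG$ to $S^{(m)}$, then it is isogenous to $\uG$. If $\uG$ is bounded by $Z_a$ and the first quasi-isogeny by $Z_n$, the second can be bounded by $Z_{n+ma}$.
\end{lemma}

\begin{proof}
Compose with the quasi-isogeny $\phi^m:\sigma^{m*}\uG\to\uG$.
\end{proof}

A \emph{bound} is a subscheme $Z\subset LG_k$ which is stable under $K$ on both sides and is the preimage of a quasi-compact locally closed subspace of $K\backslash LG_k$. This includes the conditions ``bounded by $\mu$'' and ``of affine Weyl type $y$'' of \cite{HV2}. Let $b\in Z(k)$, let $D$ be the completed local ring of $K\backslash Z$ at $b$, and let $b^\univ\in Z(D)$ be a lift of the tautological point with reduction $b$. For a local ring $R$ we write $\equiv$ for congruence modulo the maximal ideal.

The following is \cite[Theorem 5.6]{HV1} and \cite[Proposition 2.6]{VW} in our generality. It says that $\Def=\Spec D$ is the universal deformation space of $(K_k,b\sigma^*)$ with bound $Z$.

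\begin{proposition}\label{PropDefo}
Let $R$ be a complete noetherian local $k$-algebra with residue field $k$, and let $g\in Z(R)$ with $g\equiv b$. There is a unique pair consisting of a local $k$-homomorphism $f:D\to R$ and an element $\eta\in K(R)$ with $\eta\equiv1$ and $\eta^{-1}g\sigma(\eta)=f(b^\univ)$.
\end{proposition}

\begin{proof}
For $\eta\equiv1$ we can write uniquely $g\sigma(\eta)=\Psi(\eta)f_\eta(b^\univ)$ with $\Psi(\eta)\in K(R)$, and $\Psi(\eta)\equiv1$. If $\eta$ and $\eta'$ agree modulo $\mathfrak m_R^i$, then $\Psi(\eta)$ and $\Psi(\eta')$ agree modulo $\mathfrak m_R^{qi}$. So $\Psi$ has exactly one fixed point.
\end{proof}

\section{Completely slope divisible local $G$-shtukas}

\begin{definition}
A local $G$-shtuka with $I$-structure is \emph{completely slope divisible} (of type $x$) if $\phi_e$ is a section of $IxI$ for all local sections $e$ of its $I$-torsor.
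\end{definition}

In the split case this agrees with \cite[Definition 4.7]{HV2}, by \cite[Lemma 2.4 and Corollary 4.9]{HV2}.

Given $\uG$ over $S$, let $Y\subset\CL\CG/I$ be the functor on $S$-schemes of completely slope divisible local $G$-shtukas of type $x$ with a quasi-isogeny to $\uG$. Let $Y_n\subset Y$ be the subfunctor where the quasi-isogeny is bounded by $Z_n$. If $e$ is a frame at a geometric point $\Spec k\to S$, then Lemma~\ref{LemClosed} gives
\begin{equation}\label{EqFiber}
Y(k)=eJ/I_J.
\end{equation}

\begin{lemma}\label{LemY}
\begin{enumerate}
\item If $\uG=(K_S,g\sigma^*)$ with $g\in Z_a(S)$, then $Y_n$ is an $S$-scheme of finite presentation.
\item If $\uG$ has constant class $[x]$, then $Y_n$ is finite and of finite presentation over $S$. If $\uG$ is also bounded by $Z_a$, the lengths of the fibers of $Y_n$ are bounded in terms of $a$, $n$ and $x$.
\end{enumerate}
\end{lemma}

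\begin{proof}
In (a), $Y_n$ is the preimage of the locally closed subscheme $\{(h,h'):h^{-1}h'\in IxI\}$ under
\[
(Z_n/I)\times S\longrightarrow(Z_n/I)\times(Z_{n+a}/I),\qquad h\longmapsto(h,g\sigma(h)).
\]
For large $c$ the group $K_c$ acts trivially on $Z_n/I$. So $Y_n$ is the pullback of a scheme of finite type over the noetherian scheme $Z_a/K_c$. This proves (a). It also bounds the lengths of those fibers which are finite.

Assertion (b) is \'etale local, so we may assume that we are in the situation of (a). By Lemma~\ref{LemClosed}, $Y_n$ is closed in $(Z_n/I)\times S$, hence proper over $S$. Its fibers are finite by \eqref{EqFiber}.
\end{proof}

We next record two boundedness statements. The first goes back to Rapoport and Zink \cite{RZ}. For the second compare \cite[Theorem 10.1]{HV1} and \cite[Proposition 2.3]{VW}. We need both for all $G$ and uniformly in $k$.

\begin{lemma}\label{LemBounded}
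Fix $a$, and fix one fundamental alcove in each $\sigma$-conjugacy class. There are $n_0$ and $c_0$ such that for all $k$ and all $g\in Z_a(k)$:
\begin{enumerate}
\item $g=h^{-1}x\sigma(h)$ with $h\in Z_{n_0}(k)$, where $x$ is the alcove fixed in $[g]$;
\item every element of $gK_{c_0}(k)$ is $\sigma$-conjugate to $g$ under $K(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the tautological local $G$-shtuka on the affine scheme $Z_a$. For varying $n$ and $x$, the images of the $Y_n$ are constructible by Lemma~\ref{LemY}(a), and they cover $Z_a$. The constructible topology is compact, so finitely many of them cover. With Lemma~\ref{LemTriv} this gives (a).

By \eqref{EqConj} there are $r$ and $c_0$ with $h^{-1}I_rh\subset K$ and $\sigma(h)K_{c_0}\sigma(h)^{-1}\subset I_r$ for all $h\in Z_{n_0}$. For $\delta\in K_{c_0}(k)$, Lemma~\ref{LemTriv} gives $v\in I_r(k)$ with $x\sigma(h)\delta\sigma(h)^{-1}=v^{-1}x\sigma(v)$. Then $h^{-1}vh\in K(k)$ $\sigma$-conjugates $g$ to $g\delta$.
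\end{proof}

\begin{proposition}[{Compare \cite[Theorem 2.11]{HK}, \cite[Theorem I.2.1]{FS}}]\label{PropFrame}
Let $A$ be a perfect strictly henselian local ring and let $\uG$ over $A$ have constant class $[x]$. Then $\uG$ has a frame over $A$. Every frame at a geometric point of $\Spec A$ extends to a frame over $A$.
\end{proposition}

\begin{proof}
The residue field of $A$ is algebraically closed. Choose a point $y$ of $Y$ over it. For large $n$ let $Y_{n,y}$ be the connected component of $Y_n$ containing $y$. It is a local scheme, finite and of finite presentation over $A$, and $Y_{n,y}\subset Y_{n+1,y}$.

\smallskip
\noindent{\it Claim.} For each geometric point $A\to k$, the set $\bigcup_nY_{n,y}(k)$ has exactly one element.
\smallskip

Choose a valuation ring $V$ with fraction field $k$ which dominates the image of $A$. It is perfect and strictly henselian. Let $k'$ be its residue field. Since the $Y_n$ are finite, $Y(V)=Y(k)\neq\emptyset$. By Lemma~\ref{LemTriv} there is therefore a frame over $V$. Using this frame in \eqref{EqFiber} for both $k$ and $k'$, we see that the specialization map $Y(k)=Y(V)\to Y(k')$ is bijective. A $V$-point of $Y_n$ lies in $Y_{n,y}$ if and only if it specializes to $y$. This proves the claim.

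The images of the $Y_{n,y}$ form an increasing sequence of constructible sets which cover $\Spec A$. By compactness one of them is all of $\Spec A$. For this $n$ the finite morphism $Y_{n,y}\to\Spec A$ is bijective on geometric points, so it is a universal homeomorphism. As $A$ is perfect, it has a section \cite[Lemma 3.8]{BS}. Lemma~\ref{LemTriv} now gives a frame over $A$. The last assertion follows because $J\subset LG(\ol\BF_q)\subset LG(A)$.
\end{proof}

\begin{theorem}\label{ThmEtale}
Let $S$ be any scheme and let $\uG$ be a local $G$-shtuka with $K$-structure over $S$ of constant class $[x]$.
\begin{enumerate}
\item Over an \'etale covering of $S$ there is a quasi-isogeny to $\uG$ from a completely slope divisible local $G$-shtuka of type $x$.
\item If $S$ is reduced and $\uG$ is bounded by $Z_a$, the quasi-isogeny can be chosen bounded by $Z_n$, where $n$ depends only on $a$ and $x$.
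\item Let $S$ be quasi-compact and quasi-separated. If a quasi-isogeny as in (a) exists over $S'$ for some universal homeomorphism $S'\to S$, then one exists over $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $A$ be the perfection of the strict henselization of $S$ at a geometric point. By Proposition~\ref{PropFrame} some $Y_n$ has an $A$-point. Now $\Spec A=\varprojlim U^{(m)}$, where $U$ runs through the affine \'etale neighborhoods of the point and $m$ varies. Since $Y_n$ is of finite presentation, it has a point over some $U^{(m)}$. Lemma~\ref{LemFrob} gives the quasi-isogeny over $U$.

(b) Let $Z_a^{[x]}\subset Z_a$ be the reduced locally closed subscheme where the class is $[x]$. By Lemma~\ref{LemBounded}(a) it is the image of $Y_{n_0}$, hence quasi-compact. Apply (a) to its tautological local $G$-shtuka. Finitely many affine \'etale charts suffice, so the quasi-isogeny is bounded by a single $Z_n$. As $S$ is reduced, $\uG$ is \'etale locally a pullback from $Z_a^{[x]}$.

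(c) The schemes $S$ and $S'$ have the same perfection. So some $Y_n$ has a point over $S^\perf$, hence over some $S^{(m)}$. Apply Lemma~\ref{LemFrob}.
\end{proof}

\section{Normal base schemes}

In this section $S$ is normal, integral and noetherian, and $\uG$ has constant class $[x]$ and is bounded by $Z_a$. Let $E$ be the function field of $S$, let $k$ be an algebraic closure of $E$, and put $\Gamma=\Aut(k/E)$. Since $x$ is defined over $\BF$, the group $\Gamma$ acts on the frames over $k$. The strict henselizations of $S$ are domains, and we embed them into $k$.

\begin{lemma}\label{LemMonodromy}
There are a frame $e$ over $k$ and a parahoric subgroup $\CP\supset I_J$ of $J$ with $\gamma(e)\in e\CP$ for all $\gamma\in\Gamma$. They can be chosen with $e\CP/I_J\subset Y_n(k)$, where $n$ depends only on $a$ and $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemBounded} there is a frame $e$ with $eI\in Y_{n_0}(k)$. Use it to identify $Y(k)$ with $J/I_J$. The action of $\Gamma$ preserves the finite sets $Y_n(k)$. It also preserves the relative position in $\wt W$ of any two points, because all Schubert cells are defined over $\BF$. The Iwahori--Weyl group of $J$ injects into that of $M$ by \cite[Lemma 1.6]{Ri2}, and hence into $\wt W$. Thus $\Gamma$ preserves relative positions in $I_J\backslash J/I_J$.

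Let $\kappa_M:J/I_J\to\pi_1(M)_\ine$ be the Kottwitz map, where the subscript denotes coinvariants under inertia. By what we just saw,
\[
\chi(\gamma)=\kappa_M(\gamma y)-\kappa_M(y)
\]
does not depend on $y\in Y(k)$. So $\chi$ is a homomorphism, and its image is finite. As $K$ lies in a parahoric subgroup, the position of $y$ relative to $\CG$ has a well defined image in $\pi_1(G)_\ine$, and $\Gamma$ preserves this image. Hence $\chi$ takes values in the kernel of $\pi_1(M)_\ine\to\pi_1(G)_\ine$.

This kernel is torsion free. Indeed, $G_L$ is quasi-split, so $\Lambda=\ker(\pi_1(M)\to\pi_1(G))$ has a basis of simple coroots which is permuted by inertia. The group $\Lambda_\ine$ is therefore free. It maps onto the kernel in question, and it maps injectively because it does so after tensoring with $\mathbb Q$. We conclude that $\chi=0$.

So $\Gamma$ acts on $\kappa_M^{-1}(0)$, which is the set of alcoves in the reduced building of $J$. Since it preserves relative positions, it acts on the building by type-preserving isometries. The orbit of the barycenter of the base alcove is finite, so its circumcenter is fixed. The alcoves whose closure contains this point form a $\Gamma$-stable set $j\CP/I_J$, with $j\in J$ and $\CP\supset I_J$ parahoric. Then $ej$ and $\CP$ satisfy the first assertion.

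The set $j\CP/I_J$ is determined by the orbit of the base alcove. This orbit is a subset of the finite set $(J\cap Z_{2n_0})/I_J$. Only finitely many sets $j\CP/I_J$ can therefore occur, which proves the second assertion.
\end{proof}

\begin{example}\label{ExLang}
Let $\CP\supset I_J$ be parahoric. Then $\CP=\breve\CP^\theta$ for a $\theta$-stable parahoric subgroup scheme $\breve\CP\subset LM$ over $\ol\BF_q$. Let $H$ be its reductive quotient. Since $H$ is affine and the kernel of $\breve\CP\to H$ is a limit of split unipotent groups, this projection has a section $p$ as a morphism of schemes. Put $S=H$ and $\uG_\CP=(K_S,px\sigma^*)$.

By Lang's theorem every geometric fiber has a frame in $\breve\CP$, so the class is constant. Let $e\in\breve\CP(k)$ be a frame at the geometric generic point. Then $\gamma(e)=e\varrho(\gamma)$ for a homomorphism $\varrho:\Gamma\to\CP$, and $\Gamma$ acts on $Y(k)=J/I_J$ through $\varrho$. The Lang covering of $H$ is connected and Galois with group $H^\theta$. Hence $\varrho(\Gamma)$ maps onto $H^\theta$.
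\end{example}

\begin{theorem}\label{ThmNormal}
\begin{enumerate}
\item There are a finite \'etale covering $S'\to S$ of degree at most $d(x)$ and a quasi-isogeny to $\uG_{S'}$ from a completely slope divisible local $G$-shtuka of type $x$. The quasi-isogeny has a bound depending only on $a$ and $x$.
\item There is a local $G$-shtuka of constant class $[x]$ over a smooth connected affine $\ol\BF_q$-variety $S$ with the following property. If $S'$ is integral, $S'\to S$ is dominant and generically finite, and the pullback to $S'$ is isogenous to a completely slope divisible local $G$-shtuka, then $d(x)$ divides the degree of $S'\to S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $e$, $\CP$ and $n$ from Lemma~\ref{LemMonodromy}, and let $y=eI\in Y_n(k)$. Its orbit has at most $d(x)$ elements. Let $E'/E$ be the separable extension belonging to its stabilizer, and let $S'$ be the normalization of $S$ in $E'$. For every strict henselization $A\subset k$ of $S$, all frames over $k$ are defined over $A^\perf$ by Proposition~\ref{PropFrame}. So all inertia groups act trivially on $Y(k)$, and $S'\to S$ is finite \'etale.

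The residue field of $y$ is purely inseparable over $E'$, and its degree is bounded by Lemma~\ref{LemY}(b). Thus $y$ is defined over the function field of $S'^{(m)}$ for an $m$ depending only on $a$ and $x$. Since $Y_n$ is finite over $S$ and $S'^{(m)}$ is normal, $y$ extends to $S'^{(m)}$. Lemma~\ref{LemFrob} finishes the proof.

(b) Take $\uG_\CP$ with $[\CP:I_J]=d(x)$. Send an element of $J/I_J$ to its alcove, and project this alcove to the set of alcoves adjacent to the facet of $\CP$. This gives a $\CP$-equivariant map $J/I_J\to\CP/I_J$. The action of $\CP$ on the target is transitive and factors through $H^\theta$. So $\varrho(\Gamma)$ is transitive on the target, and $d(x)$ divides the cardinality of each $\Gamma$-orbit in $Y(k)$. It therefore divides the degree of any finite extension of $E$ over which $Y$ has a point. Another fundamental alcove in $[x]$ yields the same $\Gamma$-set, because all Iwahori subgroups of $J$ are conjugate.
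\end{proof}

\begin{remark}
In the split case with $K=L^+G$, the degree $d(x)$ cannot be lowered by prescribing the Hodge point $\mu$, whenever $X_\mu(x)\ne\emptyset$. By He, Zhou and Zhu \cite[Theorem A]{HZZ}, the stabilizer in $J$ of a top-dimensional irreducible component of $X_\mu(x)$ is a parahoric subgroup $\CP$ of maximal volume. That is, $[\CP:I_J]=d(x)$. Let $h\in LG(E_1)$ be the generic point of the preimage of this component in $LG$. The group $\CP$ acts on $E_1$ faithfully and with finite orbits, and $h^{-1}x\sigma(h)$ is defined over $E=E_1^\CP$. For the frame $h^{-1}$ we get $\varrho(\Gamma)=\CP$. So the proof of (b) applies to $S=\Spec E$.
\end{remark}

For the rest of this section we are in the split case. Let $Q\subset LG$ be a parahoric subgroup scheme containing $L^+T$. Local $G$-shtukas with $Q$-structure are defined as before. For $\lambda\in X_*(T)$ let $\ol P_\lambda$ be the parabolic subgroup on which $\lambda$ has non-positive weights.

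\begin{definition}
A local $G$-shtuka with $Q$-structure is \emph{completely slope divisible in the sense of Zink} if there are $s>0$, $\lambda\in X_*(T)$ and a reduction of its $Q$-torsor to $Q\cap L\ol P_\lambda$ whose local sections $e$ satisfy
\[
\phi_e\in L\ol P_\lambda\qquad\text{and}\qquad\psi_e:=\phi_e\,\sigma(\phi_e)\cdots\sigma^{s-1}(\phi_e)\in z^\lambda\,(Q\cap L\ol P_\lambda).
\]
\end{definition}

For $Q=L^+G$ this is \cite[Definition 5.3]{HV2}, since one can make $\lambda$ dominant by a Weyl group element and enlarge the parabolic occurring there to $\ol P_\lambda$.

\begin{theorem}\label{ThmZink}
\begin{enumerate}
\item There is a maximal parahoric $Q\supset L^+T$ such that $\uG$ is isogenous over $S$ to a local $G$-shtuka with $Q$-structure which is completely slope divisible in the sense of Zink.
\item If the center of $G$ is a torus and $G_{\rm ad}$ is a product of groups $\PGL_n$, one can take $Q=L^+G$. For every other $G$ there is a family of constant class $[1]$ over a smooth variety for which this is impossible.
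\end{enumerate}
\end{theorem}

\begin{proof}
(a) {\it Step 1. Choice of $Q$.} Choose $s$ such that $t:=x^s$ equals $z^\lambda$ with $\lambda\in X_*(T)$. Put $\tau=\sigma^s$ and $\ol P=\ol P_\lambda=M\ol N$. Then $\psi_{eh}=h^{-1}\psi_e\tau(h)$, and $\psi_e=t$ for a frame $e$. Take $e$ and $\CP$ from Lemma~\ref{LemMonodromy}. The group $\breve\CP$ lies in the parahoric subgroup of a vertex in the standard apartment of $M$. The preimage of this vertex in the apartment of $G$ is an intersection of walls, so it contains a vertex for $G$. Let $Q$ be the parahoric of the latter, and put $Q_{\ol P}=Q\cap L\ol P$. Then $\CP\subset Q_{\ol P}(k)$, so the coset $eQ_{\ol P}(k)$ is $\Gamma$-stable.

For $l\geq1$ the congruence subgroups $Q_l$ satisfy $Q_l=Q_{l,N}Q_{l,\ol P}$ and $tQ_{l,N}t^{-1}\subset Q_{l+1,N}$. Choose $c\geq1$ with $t^{-1}Q_ct\subset Q_1$.

\smallskip
{\it Step 2. Local construction.} By Proposition~\ref{PropFrame}, $e$ extends to $A^\perf$ for each strict henselization $A\subset k$. Its class modulo $Q_c$ descends to some $U^{(m)}$, where $U$ is a connected affine \'etale neighborhood. After refining $U$, the class is represented by a section $e_U$ of $\CL\CG$ over $U^{(m)}$. Finitely many $U$ cover $S$, so we may use a single $m$.

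At the geometric generic point $e_U\in eQ_c(k)$. Hence $\psi_{e_U}\in tQ_1$ there, and so on all of the integral scheme $U^{(m)}$. Suppose that $\psi_{e_U}=tnp$ with $n\in Q_{l,N}$ and $p\in Q_{1,\ol P}$. Multiplying $e_U$ by $h=tnt^{-1}\in Q_{l+1,N}$ changes $\psi_{e_U}$ to $tp\tau(h)$, which has the same form with $l+1$ in place of $l$. In the limit we obtain $\psi_{e_U}\in tQ_{\ol P}$, with $e_U\in eQ_1(k)$ at the generic point.

\smallskip
{\it Step 3. Gluing.} Write $e_U=enp$ with $n\in Q_{1,N}(k)$ and $p\in Q_{1,\ol P}(k)$. Then $n^{-1}t\tau(n)=p\psi_{e_U}\tau(p)^{-1}$ lies in $L\ol P$. Since $N\cap\ol P=1$, we get $n=t\tau(n)t^{-1}$, and iterating gives $n=1$. Thus $e_U\in eQ_{\ol P}(k)$. By $\Gamma$-stability this holds at every lift of $\Spec k\to S$ to $U^{(m)}$.

It follows that $\phi_{e_U}\in L\ol P$, and that $e_U$ and $e_{U'}$ differ on $(U\times_SU')^{(m)}$ by a section of $Q_{\ol P}$. Indeed, these are closed conditions on reduced schemes, and they hold at all generic points. The torsors $e_UQ_{\ol P}$ therefore glue over $S^{(m)}$. Lemma~\ref{LemFrob} gives (a).

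\smallskip
(b) The condition on $G$ says that all vertices are special and that $X_*(T)\to X_*(T_{\rm ad})$ is surjective. Equivalently, $X_*(T)$ acts transitively on the vertices of the reduced apartment. If it holds, then $Q=z^\omega L^+Gz^{-\omega}$ for some $\omega\in X_*(T)$, and we replace each $e_U$ by $e_Uz^\omega$.

If it fails, the base alcove has a vertex $v$ which is not $G(L)$-conjugate to the origin $o$. Let $x=1$, let $\CP\subset J=G(F)$ be the parahoric subgroup of $v$, and let $\uG_\CP$, $e$ and $\varrho$ be as in Example~\ref{ExLang}. Suppose that (a) holds with $Q=L^+G$. Comparing Newton points gives $\lambda=0$. The generic fiber of the new local $G$-shtuka is then $ey$ for a point $y\in(LG/L^+G)(k)$ with $\sigma^s(y)=y$. So $y$ is defined over $\ol\BF_q$, and the $\Gamma$-invariance of $ey$ means that $\varrho(\Gamma)$ fixes $y$.

Thus $\varrho(\Gamma)$ fixes the distinct vertices $v$ and $yo$ in the building of $G(L)$, and the segment between them. Hence $H(\BF_q)$ lies in a proper parabolic subgroup of $H$. Such a parabolic stabilizes a line in an irreducible representation, with fundamental highest weight, of the simply connected cover of $H_{\rm der}$. By Steinberg \cite{St} this representation stays irreducible under the $\BF_q$-points of that cover. This is a contradiction.
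\end{proof}

\section{The product structure on deformation spaces}

Let $Z$ be a bound, let $b\in Z(k)$, and let $\Def=\Spec D$ and $b^\univ$ be as in Proposition~\ref{PropDefo}. Let $x\in[b]$ be fundamental and put $\ell=\ell(x)=\langle2\rho,\nu\rangle$. Let $\CN\subset\Def$ be the reduced closed subscheme where the class is $[b]$. The affine Deligne--Lusztig variety
\[
X=\{h\in LG/K:h^{-1}b\sigma(h)\in Z\}_{\rm red}
\]
is locally of finite type over $k$. For $K=K_0$ this is \cite[Theorem 1.2]{HaV}, and the general case follows since $LG/K\to LG/K_0$ is of finite type. Let $R_X$ be its completed local ring at $1$, which is reduced, and put $X^\wedge=\Spec R_X$.

The element $h^{-1}b\sigma(h)$ defines a morphism $X^\wedge\to\Def$. On tangent vectors $\sigma(h)=1$, so the tangent map $hK\mapsto Kh^{-1}b$ is injective. We may thus view $X^\wedge$ as a closed subscheme of $\Def$. We write $\CI=\Spec k\dbl u_1,\dots,u_\ell\dbr$ and $(\Spec R)\htimes\CI=\Spec R\dbl u\dbr$.

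\begin{theorem}\label{ThmProduct}
For every $c$ there are a closed subscheme $\Sigma\subset\Def$ defined by $\ell$ equations and a morphism $\alpha:\Sigma\htimes\CI\to\Def$ with the following properties.
\begin{enumerate}
\item $\alpha$ is finite, flat and surjective, and restricts to the inclusion on $\Sigma\times\{0\}$.
\item The pullback under $\alpha$ of the universal local $G$-shtuka is isomorphic to the one defined by $\mathrm{pr}_1^*(b^\univ)\,\epsilon$ for a section $\epsilon$ of $K_c$. For every geometric point $y$ of $\Sigma\htimes\CI$, the fibers of the universal local $G$-shtuka at $\alpha(y)$ and at $\mathrm{pr}_1(y)$ are isomorphic.
\item $(\Sigma\cap\CN)_{\rm red}=X^\wedge$ and $\alpha^{-1}(\CN)_{\rm red}=X^\wedge\htimes\CI$. The induced morphism $X^\wedge\htimes\CI\to\CN$ is a finite universal homeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We first construct the morphism over $\CN$, essentially as in \cite[Theorem 6.5]{HV2}. Steps 2 to 4 show that it is a universal homeomorphism. In Step 5 we extend it to $\Def$, and in Step 6 we prove finiteness and flatness. Enlarging $c$, we assume that $K_c\subset K$ and that $c\ge c_0$, where $c_0$ is given by Lemma~\ref{LemBounded} for some $Z_a\supset Z$.

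\smallskip
{\it Step 1. Definition of $\alpha_0:X^\wedge\htimes\CI\to\CN$.} Write $b=g_0^{-1}x\sigma(g_0)$ with $g_0\in LG(k)$. By Proposition~\ref{PropDefo} we can choose $h\in LG(R_X)$ with $h\equiv g_0$ such that $g_0^{-1}h$ represents the tautological point of $X$ and
\[
h^{-1}x\sigma(h)=b^\univ|_{X^\wedge}.
\]
By \eqref{EqConj} there is an $r$ with $h^{-1}I_rh\subset K$ and $\sigma(h)^{-1}x^{-1}I_rxI_r\sigma(h)\subset K_c$. The universal deformation space of $x$ for the level $I_r$ and the bound $I_rxI_r$ is formally smooth of dimension $\ell$. We identify it with $\CI$ and call its universal element $x^\univ$. Over the reduced ring $B=R_X\dbl u\dbr$ we have
\begin{equation}\label{EqEps}
h^{-1}x^\univ\sigma(h)=b^\univ\,\epsilon_0,\qquad\text{where }\epsilon_0=\sigma(h)^{-1}x^{-1}x^\univ\sigma(h)\in K_c(B).
\end{equation}
This element lies in $Z(B)$ and reduces to $b$. It has constant class by Lemma~\ref{LemTriv}, so it defines $\alpha_0:\Spec B\to\CN$. At $u=0$ we have $\epsilon_0=1$, and $\alpha_0$ is the inclusion of $X^\wedge$.

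In the next two steps, $R$ is a reduced complete noetherian local $k$-algebra with residue field $k$, and points are local $k$-homomorphisms. The rings $R^{1/q^m}$ are of the same kind and are finite over $R$. Their union $R^\perf$ is strictly henselian. We write points of $\Spec B$ as pairs $(\xi,u)$, and $h_\xi$, $x_u$ for the pullbacks of $h$, $x^\univ$.

\smallskip
{\it Step 2. $\alpha_0$ is injective on $R$-points.} Suppose that $(\xi,u)$ and $(\xi',u')$ have the same image. Then there is an $\eta\in K(R)$ with $\eta\equiv1$ such that $w=h_\xi\eta h_{\xi'}^{-1}$ satisfies
\[
w^{-1}x_u\sigma(w)=x_{u'},\qquad w\equiv1.
\]
By Lemma~\ref{LemTriv}, $x_u=v^{-1}x\sigma(v)$ and $x_{u'}=v'^{-1}x\sigma(v')$ with $v,v'\in I_r(R^\perf)$. So $j=vwv'^{-1}$ lies in $J$ at every geometric point. Since $j$ is bounded, the induced morphism $\Spec R^\perf\to(LG/I_r)_k$ has image in a finite set of $k$-points. Its source is connected and reduced, and the closed point maps to $1$. Hence $j\in I_r(R^\perf)$, and so $w\in I_r(R)$. The uniqueness in Proposition~\ref{PropDefo} for the level $I_r$ gives $u=u'$ and $w=1$. Thus $h_\xi K=h_{\xi'}K$, and $\xi=\xi'$.

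\smallskip
{\it Step 3. Every $R$-point of $\CN$ lifts to an $R^{1/q^m}$-point of $\Spec B$ for some $m$.} Let $g\in Z(R)$ be the pullback of $b^\univ$. By Proposition~\ref{PropFrame}, $g=h'^{-1}x\sigma(h')$ with $h'\in LG(R^\perf)$ and $h'\equiv g_0$. The point $g_0^{-1}h'K$ of $X$ is defined over some $R^{1/q^m}$ and specializes to $1$. So it comes from a point $\xi:R_X\to R^{1/q^m}$. We have $h_\xi=h'\eta$ with $\eta\in K(R^\perf)$ and $\eta\equiv1$.

Choose $c'\geq c$ with $h_\xi K_{c'}h_\xi^{-1}\subset I_r$. Since $K/K_{c'}$ is of finite type, after enlarging $m$ there is an $\eta'\in K(R^{1/q^m})$ with $\eta^{-1}\eta'\in K_{c'}(R^\perf)$ and $\eta'\equiv1$. Put $g'=\eta'^{-1}g\sigma(\eta')$. Then
\[
h_\xi\,g'\,\sigma(h_\xi)^{-1}=w^{-1}x\sigma(w),\qquad\text{where }w=h_\xi\eta^{-1}\eta'h_\xi^{-1}\in I_r(R^\perf).
\]
The left side is therefore an element of $(I_rxI_r)(R^{1/q^m})$ with reduction $x$. By Proposition~\ref{PropDefo} it is $\sigma$-conjugate to some $x_u$ by an element $v\equiv1$ of $I_r(R^{1/q^m})$. Then $h_\xi^{-1}vh_\xi$ lies in $K$, reduces to $1$, and $\sigma$-conjugates $g'$ to $h_\xi^{-1}x_u\sigma(h_\xi)$. So $(\xi,u)$ is the desired lift.

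\smallskip
{\it Step 4. $\alpha_0$ is a finite universal homeomorphism.} Let $\CN=\Spec A$. Step 3 for $R=A$ gives $\beta:B\to A^{1/q^m}$ such that $\beta\circ\alpha_0^*$ is the inclusion. The composite $B\to A^{1/q^m}\to B^{1/q^m}$ and the inclusion $B\subset B^{1/q^m}$ agree on $A$, so they are equal by Step 2. Hence $\beta$ is injective, and
\[
A\subset B\subset A^{1/q^m}.
\]

{\it Step 5. Construction of $\Sigma$ and $\alpha$.} By Step 4 there are $f_1,\dots,f_\ell\in D$ whose images in $B$ are $u_1^{q^m},\dots,u_\ell^{q^m}$. Let $\Sigma$ be their zero scheme. It contains $X^\wedge$. The underlying set of $\alpha_0^{-1}(\Sigma)$ is $X^\wedge\times\{0\}$, and $\alpha_0$ is surjective. So $(\Sigma\cap\CN)_{\rm red}=X^\wedge$.

The affine scheme $K_c$ is formally smooth, so $\epsilon_0$ lifts along $D\dbl u\dbr\to B$ to an element $\epsilon\in K_c(D\dbl u\dbr)$. After multiplying $\epsilon$ by the inverse of its value at $u=0$, it is still a lift and equals $1$ at $u=0$. The element $b^\univ\epsilon\in Z(D\dbl u\dbr)$ defines a morphism
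\[
\wt\alpha:\Def\htimes\CI\longrightarrow\Def.
\]
It is the identity at $u=0$, and it extends $\alpha_0$ by \eqref{EqEps}. Let $\alpha$ be its restriction to $\Sigma\htimes\CI$. Assertion (b) holds by construction and Lemma~\ref{LemBounded}(b). It shows that $\alpha^{-1}(\CN)=\mathrm{pr}_1^{-1}(\Sigma\cap\CN)$ as sets. With Step 4 this proves (c).

\smallskip
{\it Step 6. $\alpha$ is finite and flat.} The endomorphism $(\wt\alpha,\mathrm{pr}_2)$ of $\Def\htimes\CI$ is bijective on the tangent space. It thus corresponds to a surjective endomorphism of the noetherian ring $D\dbl u\dbr$, and so is an automorphism. It identifies $\alpha$ with the projection
\[
\Spec D\dbl u\dbr/(f_1',\dots,f_\ell')\longrightarrow\Spec D
\]
for suitable elements $f'_i$. By (c) the closed fiber consists of one point. Hence the reductions of the $f'_i$ form a system of parameters of $k\dbl u_1,\dots,u_\ell\dbr$, and so a regular sequence. As $D\dbl u\dbr$ is flat over $D$, the local flatness criterion shows that $\alpha$ is flat. It is finite because the rings are complete and the closed fiber is artinian. A flat local homomorphism is faithfully flat, so $\alpha$ is surjective.
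\end{proof}

\begin{corollary}
Let $W\subset\Def$ be a non-empty locally closed subset defined by a condition on the isomorphism class of the geometric fibers, for example a Newton stratum. Then, as sets,
\[
\alpha^{-1}(W)=\mathrm{pr}_1^{-1}(W\cap\Sigma)\qquad\text{and}\qquad\alpha^{-1}(\ol W)=\ol{W\cap\Sigma}\htimes\CI.
\]
In particular $\dim\ol W=\dim\ol{W\cap\Sigma}+\langle2\rho,\nu\rangle$. The central leaf through the closed point is the image of $\{1\}\htimes\CI$.
\end{corollary}

\begin{proof}
The first equality is Theorem~\ref{ThmProduct}(b). The second follows because $\alpha$ and $\mathrm{pr}_1$ are flat, and flat pullback commutes with taking the closure of a constructible set. A geometric point of $X^\wedge$ has the same isomorphism class as $b$ if and only if it lies in the image of $g_0^{-1}Jg_0$ in $X$. This image consists of $k$-points, so only the closed point qualifies.
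\end{proof}

We finish by showing that ``universal homeomorphism'' cannot be replaced by ``isomorphism'' in Theorem~\ref{ThmProduct}(c), even if the first factor may be changed.

\begin{example}\label{ExUmbrella}
Let $G=\GL_2$, $K=L^+G$ and $b=\mathrm{diag}(z^2,z)$, so that $\ell=1$. Let $Z$ consist of the integral matrices whose determinant is $z^3$ times a unit. Row reduction gives
\[
b^\univ=\begin{pmatrix}z^2+az+a^2+uv&v\\uz+t&z-a\end{pmatrix},\qquad D=k\dbl a,u,v,t\dbr/(a^3+auv+vt).
\]
The ring $D$ is a domain of dimension $3$. The only possible Newton points on $\Def$ are $(2,1)$ and $(3,0)$. So $\CN$ is the locus where the reduction $\ol b$ of $b^\univ$ modulo $z$ satisfies $\ol b\,\sigma(\ol b)=0$. It does not contain $\{a=t=0\}$, so $\dim\CN\le2$. Define $\pi:\Spec k\dbl r,v\dbr\to\Def$ by
\[
a=rv,\qquad u=r^q-r^2v,\qquad t=-r^{q+1}v.
\]
This morphism is finite, since $k\dbl r,v\dbr/(u,v)=k[r]/(r^q)$. It is birational onto its image, since $r=a/v$. The pullback of $\ol b$ is
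\[
v\begin{pmatrix}1\\-r\end{pmatrix}\begin{pmatrix}r^q&1\end{pmatrix},
\]
which satisfies $\ol b\,\sigma(\ol b)=0$. Thus $\pi$ is the normalization of an irreducible component of $\CN$. On the curve $v=0$ it is given by $u=r^q$, so it induces a residue field extension of degree $q$.

On the other hand, let $X'$ be a reduced complete local curve over $k$. The normalization of $X'\htimes\CI$ is $\wt X'\htimes\CI$, where $\wt X'$ is the normalization of $X'$. It induces trivial residue field extensions at all points. Hence $\CN$ is not isomorphic to $X'\htimes\CI$ for any $X'$.
\end{example}

\end{document}
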